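# The tangent Grothendieck construction from two representables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of Lanfranchi's theorem that tangent fibrations are 2-equivalent to tangent indexed categories, over varying bases and for lax, colax, strong and strict morphisms. The base and the total category of an indexed category are both hom-categories in the 2-category of indexed categories. This makes the Grothendieck construction 2-functorial without computation, and shows that the tangent axioms can be tested on these two categories.

## 1. Introduction

Tangent categories are due to Rosický [Ro] and Cockett–Cruttwell [CC14], and tangent fibrations to Cockett–Cruttwell [CC18]. Lanfranchi [La] defined tangent objects in any 2-category. A *tangent indexed category* is a tangent object in the 2-category $\mathsf{Indx}$ of indexed categories. The main result of [La] is the following.

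**Theorem** ([La, Theorem 5.5]). *For each $\bullet\in\{\text{lax},\text{colax},\text{strong},\text{strict}\}$, the Grothendieck construction lifts to a 2-equivalence*
$$\mathsf{Tng}_\bullet(\mathsf{Indx})\simeq\mathsf{TngFib}_\bullet .$$
*It leaves the base tangent category unchanged.*

**The known proof.** The only proof I know is that of [La], on which the later papers [La25, La26] rely. It follows the pattern of the monoidal Grothendieck construction of Moeller and Vasilakopoulou [MV]. In the arXiv text it has three steps.

- **(A)** $\mathsf{Fib}\simeq\mathsf{Indx}$ (Proposition 2.15). Both 2-functors are constructed by several pages of diagram chases. That they are quasi-inverse is left to the reader.
- **(B)** $\mathsf{Tng}_\bullet$ is a 2-functor on a 2-category of 2-categories (Proposition 4.21). Only the transport of tangent objects is described.
- **(C)** $\mathsf{Tng}_\bullet(\mathsf{Fib})\simeq\mathsf{TngFib}_\bullet$ (Proposition 5.1). This is stated without proof.

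**What is new.** The new contribution is the proof. There is a 1-cell $\mathbf 0\to\mathbf 1$ in $\mathsf{Indx}$ such that the fibration associated with an indexed category $I$ is the restriction functor
$$\mathsf{Indx}(\mathbf 1,I)\longrightarrow\mathsf{Indx}(\mathbf 0,I).$$
Starting from this description simplifies the argument in three ways.

1. Hom-functors are automatically 2-functorial. We construct no inverse 2-functor, and the diagram chases of (A) reduce to applying a functor to three relations (Lemma 1).
2. Step (B) disappears. The limits in a tangent structure are *pointwise*, a condition that quantifies over all test objects, and $\mathbf 0$ and $\mathbf 1$ are the only test objects needed (Lemma 2).
3. All four kinds of morphism are treated at once, and no tangent equation is verified. Only one fact specific to tangent fibrations is needed (Lemma 3).

We use no lemma of [La], and we do not assume the classical Grothendieck equivalence.

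The correspondence in Lemma 1 is Grothendieck's [Gr]; see [JY, Chapter 10] for a fixed base and [MV, §2.1] for varying bases. The hom-category description is a form of the folklore description of the Grothendieck construction as a lax comma category. Lemma 3 uses two standard devices of fibred category theory: lifting isomorphisms, and taking limits of cartesian arrows.

Section 2 only recalls definitions. The proof is Section 3.

## 2. Definitions

Categories are small relative to a fixed universe, and 2-categories are strict. We write $\circ$ for vertical composition and juxtaposition for whiskering. We often omit the object at which a natural transformation is evaluated.

### Fibrations

Let $P:\mathcal E\to\mathcal X$ be a functor. An arrow $\varphi:e\to e'$ is *cartesian* if, whenever $\psi:d\to e'$ satisfies $P\psi=P\varphi\circ h$, there is a unique $\chi$ over $h$ with $\varphi\circ\chi=\psi$. Cartesian arrows compose, and a cartesian arrow over an isomorphism is an isomorphism. An arrow over an identity is *vertical*.

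A *cloven fibration* has a chosen cartesian arrow $\bar f:f^*b\to b$ over each $f:A\to Pb$. These are the objects of $\mathsf{Fib}$. A 1-cell $P\to Q$ is a pair of functors $(F,F')$ with $QF'=FP$ such that $F'$ preserves cartesian arrows. A 2-cell is a pair of natural transformations $(\theta,\theta')$ with $Q\theta'=\theta P$.

### Indexed categories

An *indexed category* $I$ with base $\mathcal X$ is a pseudofunctor $\mathcal X^{\mathrm{op}}\to\mathsf{Cat}$. It has categories $I_A$, functors $f^*:I_B\to I_A$ for $f:A\to B$, and natural isomorphisms $u:1\Rightarrow 1_A^*$ and $m:f^*g^*\Rightarrow(gf)^*$. These satisfy associativity and the unit laws $m\circ uf^*=1=m\circ f^*u$.

A 1-cell $F:I\to J$ consists of a functor $F$ between the bases, functors $F_A:I_A\to J_{FA}$, and natural isomorphisms $\kappa_f:F_Af^*\Rightarrow(Ff)^*F_B$, called *distributors*, such that
$$\kappa_1\circ F_Au=u,\tag{1}$$
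$$\kappa_{gf}\circ F_Am=m\circ(Ff)^*\kappa_g\circ\kappa_f.\tag{2}$$

A 2-cell $(F,\kappa)\Rightarrow(G,\lambda)$ consists of natural transformations $\theta:F\Rightarrow G$ and $\theta^A:F_A\Rightarrow\theta_A^*G_A$ such that
$$m\circ\theta_A^*\lambda_f\circ\theta^A=m\circ(Ff)^*\theta^B\circ\kappa_f.\tag{3}$$

These form the usual 2-category $\mathsf{Indx}$. Its 1-cells compose by composing functors and pasting distributors. Its 2-cells compose as in $\mathsf{Cat}$ on the bases, and on the fibres by
$$(\sigma\circ\theta)^A=m\circ\theta_A^*\sigma^A\circ\theta^A,\qquad (H\theta)^A=\eta_{\theta_A}\circ H_{FA}\theta^A,\qquad(\theta K)^A=\theta^{KA}K_A,$$
where $\eta$ is the distributor of $H$.

### Tangent objects

Let $\mathsf K$ be a 2-category. A cone in $\mathsf K(X,Y)$ is a *pointwise limit* if precomposing it with any 1-cell $Z\to X$ gives a limit in $\mathsf K(Z,Y)$. In $\mathsf{Cat}$ this means that the cone is a limit at each object.

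A *tangent structure* on $X$ consists of 1-cells $T,T_2,T_3,\dots:X\to X$ and 2-cells
$$p:T\Rightarrow1,\quad \pi_k:T_n\Rightarrow T\ (1\le k\le n),\quad z:1\Rightarrow T,$$
$$s:T_2\Rightarrow T,\quad l:T\Rightarrow T^2,\quad c:T^2\Rightarrow T^2,$$
subject to three axioms.

- **(T1)** The $\pi_k$ exhibit $T_n$ as the $n$-fold pullback of $p$, and each $T^j$, $j\ge0$, sends this cone to a pointwise limit.
- **(T2)** $(p,z,s)$ is an additive bundle, that is, a commutative monoid in the slice over $1$. The pairs $(z,l):(p,z,s)\to(Tp,Tz,Ts)$ and $(1,c):(Tp,Tz,Ts)\to(pT,zT,sT)$ are additive bundle morphisms. Moreover,
$$c\circ c=1,\qquad c\circ l=l,\qquad Tl\circ l=lT\circ l,$$
$$Tc\circ cT\circ Tc=cT\circ Tc\circ cT,\qquad cT\circ Tc\circ lT=Tl\circ c.$$
- **(T3)** With $\nu=Ts\circ\langle l\circ\pi_1,\,zT\circ\pi_2\rangle$, the square $Tp\circ\nu=z\circ(p\circ\pi_1)$ is a pointwise pullback.

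We call the cones $(\pi_k)$ and the square in (T3) the *basic cones*. A *tangent category* is a tangent object in $\mathsf{Cat}$. This is the explicit form of the definition in [La]; its Weil-algebra form is treated in §4.1.

A *lax morphism* $(X,T)\to(Y,S)$ is a 1-cell $F$ with a 2-cell $\alpha:FT\Rightarrow SF$ such that, writing $\alpha^{(2)}=S\alpha\circ\alpha T$,
$$pF\circ\alpha=Fp,\qquad\alpha\circ Fz=zF,\qquad\alpha\circ Fs=sF\circ\langle\alpha\circ F\pi_1,\alpha\circ F\pi_2\rangle,$$
$$\alpha^{(2)}\circ Fl=lF\circ\alpha,\qquad\alpha^{(2)}\circ Fc=cF\circ\alpha^{(2)}.$$

A *colax morphism* is a 1-cell $F$ that preserves the basic cones, with a 2-cell $\alpha:SF\Rightarrow FT$ satisfying the dual equations. Preserving a pointwise limit means sending it to a pointwise limit; in $\mathsf{Cat}$ this gives the usual notion. A colax morphism is *strong* if $\alpha$ is invertible, and *strict* if $\alpha$ is an identity. (Our proof is unchanged if the strong and strict 1-cells in the Theorem are taken among the lax ones instead.)

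A 2-cell $(F,\alpha)\Rightarrow(G,\beta)$ between lax morphisms is a 2-cell $\theta:F\Rightarrow G$ with $S\theta\circ\alpha=\beta\circ\theta T$. The colax case is dual. This defines the four 2-categories $\mathsf{Tng}_\bullet(\mathsf K)$.

Choosing different pullbacks $T_n$, and transporting $s$, changes a tangent object only by a strict isomorphism whose underlying 1-cell is the identity.

### Tangent fibrations

A *tangent fibration* is a cloven fibration $P:(\mathcal E,T')\to(\mathcal X,T)$ between tangent categories such that $P$ is a strict morphism and $T'$ preserves cartesian arrows. In particular, $P$ preserves the basic cones.

A 1-cell $P\to Q$ of $\mathsf{TngFib}_\bullet$ is a 1-cell $(F,F')$ of $\mathsf{Fib}$ with $\bullet$-morphism structures $\alpha$ on $F$ and $\alpha'$ on $F'$ such that $Q\alpha'=\alpha P$. A 2-cell is a 2-cell of $\mathsf{Fib}$ whose two components are 2-cells of $\mathsf{Tng}_\bullet(\mathsf{Cat})$.

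## 3. The proof

### 3.1 The two representables

Let $\mathbf 0$ and $\mathbf 1$ be the indexed categories over the terminal category whose fibres are, respectively, empty and terminal. Precomposition with the unique 1-cell $\mathbf 0\to\mathbf 1$ gives a functor
$$P_I:\ {\textstyle\int}I:=\mathsf{Indx}(\mathbf 1,I)\longrightarrow\mathsf{Indx}(\mathbf 0,I).$$

The codomain is the base of $I$. An object of $\int I$ is a pair $(A,a)$ with $a\in I_A$: equation (1) forces the distributor to be $u$, and (2) then follows from a unit law. An arrow $(A,a)\to(B,b)$ is any pair $(f:A\to B,\ \xi:a\to f^*b)$, since the unit laws reduce both sides of (3) to $\xi$. Identities are $(1,u)$, and composition is
$$(g,\zeta)\circ(f,\xi)=(gf,\ m\circ f^*\zeta\circ\xi).\tag{4}$$
So $P_I$ is the Grothendieck construction of $I$.

A 1-cell $F:I\to J$ and a 2-cell $\theta$ act on both hom-categories by postcomposition. This gives their *base parts* $F,\theta$ and their *total parts*
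$$F'(f,\xi)=(Ff,\ \kappa_f\circ F_A\xi),\qquad\theta'_{(A,a)}=(\theta_A,\theta^A_a).\tag{5}$$
Postcomposition is 2-functorial and commutes with precomposition, so $P_JF'=FP_I$ and $P_J\theta'=\theta P_I$.

Identify $I_A$ with the fibre of $P_I$ over $A$ by $v\mapsto(1,u\circ v)$. For vertical $v$, equation (4) and the unit laws give
$$(f,\xi)\circ v=(f,\xi\circ v),\qquad v\circ(f,\xi)=(f,f^*v\circ\xi).$$
Put $\bar f=(f,1):f^*b\to b$. Then $(f,\xi)=\bar f\circ\xi$, and
$$v\circ\bar f=\bar f\circ f^*v,\qquad\bar 1\circ u=1,\qquad\bar g\circ\bar f=\overline{gf}\circ m.\tag{6}$$

Composition with $\bar g$ sends $(f,\xi)$ to $(gf,m\circ\xi)$. Since $m$ is invertible, $\bar g$ is cartesian. Hence $P_I$ is a cloven fibration, and $(f,\xi)$ is cartesian exactly when $\xi$ is invertible. By (5), $F'$ preserves cartesian arrows. Thus $I\mapsto P_I$ is a 2-functor $\mathsf{Indx}\to\mathsf{Fib}$.

**Lemma 1.** *Each functor $\mathsf{Indx}(I,J)\to\mathsf{Fib}(P_I,P_J)$ is an isomorphism. Every cloven fibration is isomorphic, over its base, to some $P_I$.*

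*Proof.* Let $(F,F'):P_I\to P_J$ be a 1-cell. By (1) and (5), in any preimage $F_A$ is the restriction of $F'$ to $I_A$, and $F'\bar f=(Ff,\kappa_f)$. Take these as definitions. Each $\kappa_f$ is invertible because $F'\bar f$ is cartesian. Apply $F'$ to the three relations (6) and read off second coordinates:
$$(Ff)^*F_Bv\circ\kappa_f=\kappa_f\circ F_Af^*v,\qquad\kappa_1\circ F_Au=u,\qquad m\circ(Ff)^*\kappa_g\circ\kappa_f=\kappa_{gf}\circ F_Am.$$
These are the naturality of $\kappa_f$, (1) and (2). So we have a 1-cell of $\mathsf{Indx}$. Its total part is $F'$, since $F'(\bar f\circ\xi)=(Ff,\kappa_f\circ F_A\xi)$.

Let $(\theta,\theta'):(F,F')\Rightarrow(G,G')$ be a 2-cell. Formula (5) determines the arrows $\theta^A_a$. Naturality of $\theta'$ at vertical arrows is naturality of $\theta^A$. Naturality at $\bar f$ reads
$$(Gf,\lambda_f)\circ(\theta_A,\theta^A)=(\theta_B,\theta^B)\circ(Ff,\kappa_f),$$
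which by (4) is (3). So this 2-cell also has exactly one preimage.

Finally, let $P:\mathcal E\to\mathcal X$ be a cloven fibration with fibres $I_A$. Read (6) in $\mathcal E$ as the definition of the vertical arrows $f^*v$, $u$ and $m$. The last two are invertible, being comparisons between cartesian lifts. Each pseudofunctor axiom equates two vertical arrows that, by (6), agree after composition with the chosen cartesian arrow out of their codomain. So the axioms hold. The assignment $(f,\xi)\mapsto\bar f\circ\xi$ is a functor $\int I\to\mathcal E$ over $\mathcal X$ by (4) and (6). It is bijective on objects, and it is bijective on arrows because each $\bar f$ is cartesian. ∎

### 3.2 The two representables detect pointwise limits

**Lemma 2.** *A cone in $\mathsf{Indx}(I,J)$ is a pointwise limit if and only if its base part and its total part are limits at every object.*

*Proof.* Evaluating these parts at an object is precomposing with a 1-cell $\mathbf 0\to I$ or $\mathbf 1\to I$. So "only if" holds by definition.

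Conversely, the condition on the two parts is stable under precomposition, so it suffices to show that it makes the cone a limit. By Lemma 1 we may work in $\mathsf{Fib}(P_I,P_J)$. The two parts of a competing cone factor through the two parts of ours by unique natural transformations $h$ and $h'$. For $e\in\int I$, the arrows $P_Jh'_e$ and $h_{P_Ie}$ factor the same cone through the base limit at $P_Ie$, so they are equal. Thus $(h,h')$ is a 2-cell, and it is the unique factorization. ∎

### 3.3 The pullbacks of a tangent fibration

Call tangent structures on the base and total categories of a fibration $P$ *aligned* if:

- $(T,T')$ and all $(T_n,T'_n)$ are 1-cells $P\to P$ of $\mathsf{Fib}$;
- $(\pi_k,\pi'_k)$, $(p,p')$, $(z,z')$, $(s,s')$, $(l,l')$ and $(c,c')$ are 2-cells of $\mathsf{Fib}$.

Aligned structures make $P$ a tangent fibration. Indeed, $T'$ preserves cartesian arrows and $P$ commutes with all the structure. In particular, $P$ sends each basic cone at $e$ to the corresponding limit cone at $Pe$.

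**Lemma 3.** *Every tangent fibration becomes aligned after re-choosing the pullbacks $T'_n$.*

*Proof.* Since $P$ preserves the basic cones, the comparison
$$\gamma=\langle P\pi'_1,\dots,P\pi'_n\rangle:PT'_ne\to T_nPe$$
is invertible. The cartesian lift of $\gamma^{-1}$ at $T'_ne$ is therefore an isomorphism. Take its domain as the new $T'_ne$, transporting the projections and the sum.

Now $\gamma$ is an identity, so $P\pi'_k=\pi_kP$. Comparing projections gives $PT'_n=T_nP$ on arrows as well. Strictness of $P$ then says that $p',z',s',l',c'$ lie over $p,z,s,l,c$.

It remains to show that $T'_n\varphi$ is cartesian when $\varphi:e\to e'$ is. Let $\psi:d\to T'_ne'$ satisfy $P\psi=T_nP\varphi\circ h$. Since $T'\varphi$ is cartesian, there are unique arrows $\chi_k:d\to T'e$ over $\pi_k\circ h$ with
$$T'\varphi\circ\chi_k=\pi'_k\circ\psi.$$
The arrows $p'\circ\chi_k$ all lie over $p\circ\pi_1\circ h$, and all have composite $p'\circ\pi'_1\circ\psi$ with $\varphi$. They are equal because $\varphi$ is cartesian. So $\chi=\langle\chi_1,\dots,\chi_n\rangle$ exists. Comparing projections gives $P\chi=h$ and $T'_n\varphi\circ\chi=\psi$. Any arrow with these two properties has components $\chi_k$, so $\chi$ is unique. ∎

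### 3.4 Proof of the Theorem

By Lemma 1, a 1-cell or 2-cell of $\mathsf{Indx}$ is the same as a base part and a total part that together form a cell of $\mathsf{Fib}$. All compositions are computed part by part. Hence an equation between cells holds exactly when it holds in both parts, and a 2-cell is invertible exactly when both parts are.

By Lemma 2, a cone is a pointwise limit exactly when both parts are. Pairings into such a cone are then computed part by part, by uniqueness.

Every condition in the definition of $\mathsf{Tng}_\bullet$ is an equation between composites and pairings, an invertibility condition, or a pointwise limit condition. Therefore:

- A tangent structure on $I$ is exactly a pair of aligned tangent structures on $P_I$.
- A $\bullet$-morphism $I\to J$ is exactly a 1-cell $(F,F')$ of $\mathsf{Fib}$ with $\bullet$-morphism structures $\alpha,\alpha'$ such that $(\alpha,\alpha')$ is a 2-cell of $\mathsf{Fib}$. The last condition reads $P_J\alpha'=\alpha P_I$, so this is exactly a 1-cell of $\mathsf{TngFib}_\bullet$.
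- A 2-cell between $\bullet$-morphisms is exactly a 2-cell of $\mathsf{Fib}$ whose parts are tangent 2-cells, that is, a 2-cell of $\mathsf{TngFib}_\bullet$.

So $I\mapsto P_I$ lifts to a 2-functor $\mathsf{Tng}_\bullet(\mathsf{Indx})\to\mathsf{TngFib}_\bullet$ that is an isomorphism on hom-categories and preserves the base tangent category.

Now let $P$ be any tangent fibration. Transport its tangent structure along the isomorphism $P_I\cong P$ of Lemma 1, and align the result by Lemma 3. Both steps are strict isomorphisms over the identity of the base, so they are isomorphisms in all four 2-categories. The aligned result lies in the image of our 2-functor.

A 2-functor that is an isomorphism on hom-categories and surjective on objects up to isomorphism is a 2-equivalence [JY, Theorem 7.5.8]. ∎

The isomorphisms used are identities on the base. So the equivalence also restricts to any fixed base tangent category, as in [La, Remark 5.6].

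## 4. Complements

### 4.1 The Weil-algebra form of the definition

In [La], tangent structures are also presented as *Leung functors*. We check that the Theorem holds in that form too.

Let $\mathsf{Weil}_1$ be Leung's monoidal category. Its objects are the tensor words in the algebras $W^n=\mathbb N[x_1,\dots,x_n]/(x_ix_j)_{i,j}$, and its arrows are the augmented algebra maps. A Leung functor on $X$ is a strict monoidal functor $\mathsf{Weil}_1\to\mathsf K(X,X)$ that sends the foundational pullbacks $V\otimes(W^i\times W^j)$ and the vertical-lift square to pointwise pullbacks.

We use three facts from Leung's classification of ordinary tangent categories [Le].

1. $\mathsf{Weil}_1$ has arrows $p,z,s,l,c$ satisfying (T2).
2. These arrows and the projections generate $\mathsf{Weil}_1$ under composition, tensor, and pairing into the pullbacks above.
3. Every tangent structure on a category extends to a Leung functor.

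Leung states the third fact with a strong monoidal functor. It can be taken strict because the objects are words in the $W^n$.

By the first fact, a Leung functor on an indexed category $I$ restricts to a tangent structure. Conversely, given a tangent structure on $I$, extend its base and total parts to Leung functors $L$ and $L'$. For each word $V$, the pair $(LV,L'V)$ is a composite of 1-cells of $\mathsf{Fib}$. The arrows $w$ with $P_I(L'w)=(Lw)P_I$ include the generators and are closed under the three operations, so they are all the arrows. By Lemmas 1 and 2, $(L,L')$ is a Leung functor on $I$ extending the given structure.

Morphisms and 2-cells in [La] refer only to the restricted structure. Restriction is therefore surjective on objects and an isomorphism on hom-categories, so the two forms of $\mathsf{Tng}_\bullet(\mathsf{Indx})$ are 2-equivalent.

### 4.2 Why step (B) is worth avoiding

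Step (B) transports tangent objects along any 2-functor that preserves pullbacks in endomorphism categories. In that generality, pointwise limits can be lost.

Let $\mathsf K$ be the full sub-2-category of $\mathsf{Cat}$ on the tangent category $\mathcal X$ of smooth manifolds. Let $\mathcal M$ have the same objects as $\mathcal X$, with *sets* of smooth maps as arrows, composed elementwise. Then $\mathsf K(\mathcal X,\mathcal X)$ acts strictly on $\mathcal M$: functors act by direct image, and natural transformations by singletons. Enlarge $\mathsf K$ to $\mathsf K'$ by adding an object $Y$ with
$$\mathsf K'(Y,\mathcal X)=\mathcal M,\qquad\mathsf K'(\mathcal X,Y)=\varnothing,\qquad\mathsf K'(Y,Y)=1.$$

The inclusion $\mathsf K\to\mathsf K'$ does not change the endomorphism category of $\mathcal X$. If $T_2$ were still a pointwise pullback, then $T_2\mathbb R$ would be a pullback in $\mathcal M$. Testing on the one-point manifold, a subset of $T_2\mathbb R=\mathbb R^3$ would be determined by its two projections to $T\mathbb R$, which is false.

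This does not affect the equivalence to which [La] applies (B). It shows that pointwiseness needs an argument, and Lemma 2 supplies it.
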